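\documentclass[11pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ak}{\Bbbk}
\newcommand{\wcup}{\mathrm{cup}}
\newcommand{\wcap}{\mathrm{cap}}
\newcommand{\oL}{\overline{L}}
\newcommand{\oE}{\overline{E}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\tc}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ptr}{ptr}

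\tikzset{B/.style={very thick,blue},G/.style={very thick,green!60!black},K/.style={very thick}}
\newcommand{\web}[2][.3]{\begin{tikzpicture}[scale=#1,baseline={([yshift=-.5ex]current bounding box.center)}]#2\end{tikzpicture}}
\newcommand{\vtx}[3]{\web{\draw[#1](-1,-1)--(0,0);\draw[#2](1,-1)--(0,0);\draw[#3](0,0)--(0,1);}}
\newcommand{\drawclasp}{\draw[K](-2,-2.8)--(-2,2.8);\draw[K,fill=white](-1,0) ellipse (1.7 and .8);\node at (-1,0){$C_a$};}
\newcommand{\drawloop}{\draw[B](0,-1.2)--(0,1.2) arc(180:0:.8)--(1.6,-1.2) arc(0:-180:.8);}

\title{A Short Proof of the Triple Clasp Formulas for $C_2$ Webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bodish's triple clasp formulas for Kuperberg's $C_2$ webs. Bending a strand exchanges the light ladders of weights $\mu$ and $-\mu$, so their coefficients differ by a ratio of quantum dimensions. This reduces six of the seven coefficients to one rank one calculation. The seventh comes from the $H\equiv I$ relation.
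\end{abstract}

\maketitle

\section{Introduction}

Let $\mathfrak g$ be a simple Lie algebra. In a tensor product of fundamental representations of $U_q(\mathfrak g)$, the product of the highest weight vectors generates an irreducible summand of multiplicity one, the \emph{top summand}. The projection onto it, written in terms of webs, is called a \emph{clasp}. For $\mathfrak g=\mathfrak{sp}_4$, Bodish \cite[Theorem 1.5]{BodClasp} found recursive formulas for all clasps, with seven families of explicit coefficients. His proof uses the double ladder basis to obtain the shape of the formulas. It then derives a system of seven nonlinear recursions for the coefficients, each by its own web calculation, and checks that the stated values solve the system.

We prove the same theorem without that basis or that system. The main idea is already visible for $\mathfrak{sl}_2$, so we start there.

\subsection{Wenzl's coefficient as a ratio of dimensions}

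Let $C_n$ be the Jones--Wenzl projector on $n$ strands, with the circle equal to $-[2]$. Here $[n]_p=(p^n-p^{-n})/(p-p^{-1})$ and $[n]=[n]_q$. Closing the last strand of $C_n$ gives $\kappa_nC_{n-1}$ for some scalar $\kappa_n$, and $-1/\kappa_n$ is the coefficient in Wenzl's formula \cite{Wenzl} for $C_{n+1}$. One can find $\kappa_n$ by expanding $C_n$, which gives $\kappa_n=-[2]-1/\kappa_{n-1}$. This is the method extended in \cite{Elias,BodClasp}. One can also close the remaining strands. The closure of $C_n$ is the signed quantum dimension $(-1)^n[n+1]$, so $\kappa_n=-[n+1]/[n]$ at once. We extend this second method.

\subsection{Main results}

Diagrams are read from bottom to top. Put $\cA=\mathbb Z[q^{\pm1},[2]^{-1}]$.

\begin{defn}
The objects of the web category $\DD$ are words in the letters $1$ (blue) and $2$ (green). Morphisms are $\cA$-linear combinations of planar trivalent graphs up to isotopy, with two blue edges and one green edge at each vertex. Write $Y_x^y$ for a single vertex with source $x$ and target $y$, and set
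\begin{gather*}
e=\wcup_1\wcap_1=\web{\draw[B](-.8,-1.3) arc(180:0:.8) (-.8,1.3) arc(180:360:.8);}\ ,\qquad
I=Y_2^{11}Y_{11}^2=\web{\draw[G](0,-.5)--(0,.5);\draw[B](-1,-1.3)--(0,-.5)--(1,-1.3) (-1,1.3)--(0,.5)--(1,1.3);}\ ,\\
H=(Y_{12}^1\ot\id_1)(\id_1\ot Y_1^{21})=\web{\draw[G](-.8,0)--(.8,0);\draw[B](-.8,-1.3)--(-.8,1.3) (.8,-1.3)--(.8,1.3);}\ .
\end{gather*}
The relations are as follows. A blue circle equals $\delta=-[6][2]/[3]$ and a green circle equals $[6][5]/([3][2])$. The monogon $\wcap_1Y_2^{11}$ and the blue triangle with three green legs vanish. The bigon $Y_{11}^2Y_2^{11}$ equals $-[2]\id_2$. Finally, there is the $H\equiv I$ relation
\begin{equation}\label{HI}
[2]H=\id_{11}+[2]I-e .
\end{equation}
\end{defn}

Until Section \ref{sec-fields} we work over $\mathbb C(q)$. Write $(a,b)=a\varpi_1+b\varpi_2$. A word $w$ with $a$ ones and $b$ twos has weight $\wt w=(a,b)$. It determines a tensor product $V(w)$ of fundamental representations of $U_q(\mathfrak{sp}_4)$, and we let $v_w\in V(w)$ be the product of fixed highest weight vectors. By Kuperberg's theorem (Theorem \ref{equiv}), morphisms $w\to w'$ are the same as module maps $V(w)\to V(w')$. If $\wt w=\wt w'$, the \emph{clasp} $C_w^{w'}$ is the map which sends $v_w$ to $v_{w'}$ and kills all irreducible summands except the top one. We put $C_w=C_w^w$.

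Each weight $\mu$ of $V(\varpi_i)$ has an \emph{elementary light ladder} $L_\mu\colon x_\mu i\to y_\mu$, taken from \cite{BodTilt}:
\[
\renewcommand{\arraystretch}{1.8}
\begin{array}{c|c|c|c|lc}
i&\mu&x_\mu&y_\mu&L_\mu&\\ \hline
1&(1,0)&\emptyset&1&\id_1&\web{\draw[B](0,-1)--(0,1);}\\
1&(-1,1)&1&2&Y_{11}^2&\vtx{B}{B}{G}\\
1&(1,-1)&2&1&Y_{21}^1&\vtx{G}{B}{B}\\
1&(-1,0)&1&\emptyset&\wcap_1&\web{\draw[B](-1,0) arc(180:0:1);}\\ \hline
2&(0,1)&\emptyset&2&\id_2&\web{\draw[G](0,-1)--(0,1);}\\
2&(2,-1)&2&11&(\id_1\ot Y_{12}^1)(Y_2^{11}\ot\id_2)&\web{\draw[G](-.7,-1)--(-.7,0) (.7,-1)--(.7,0);\draw[B](-.7,1)--(-.7,0)--(.7,0)--(.7,1);}\\
2&(0,0)&1&1&Y_{12}^1&\vtx{B}{G}{B}\\
2&(-2,1)&11&2&Y_{11}^2(\id_1\ot Y_{12}^1)&\web{\draw[B](-1.4,-1)--(0,.4)--(.7,-.3)--(0,-1);\draw[G](1.4,-1)--(.7,-.3) (0,.4)--(0,1.1);}\\
2&(0,-1)&2&\emptyset&\wcap_2&\web{\draw[G](-1,0) arc(180:0:1);}
\end{array}
\]
Let $\oL_\mu$ be the reflection of $L_\mu$ in a horizontal line. Let $S_{\lambda,i}$ be the set of weights $\mu$ of $V(\varpi_i)$ for which $\lambda-\wt x_\mu$ is dominant. Given a word $w$ of weight $\lambda$ and $\mu\in S_{\lambda,i}$, write $x=x_\mu$ and $y=y_\mu$, choose any word $u$ with $\wt(ux)=\lambda$, and set
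\[
E_{\lambda,\mu}=C_{uy}\,(\id_u\ot L_\mu)\,(C_w^{ux}\ot\id_i),\qquad
\oE_{\lambda,\mu}=(C^w_{ux}\ot\id_i)\,(\id_u\ot \oL_\mu)\,C_{uy}.
\]
Thus $\oE_{\lambda,\mu}E_{\lambda,\mu}$ consists of three clasps, of weights $\lambda$, $\lambda+\mu$ and $\lambda$, joined by $L_\mu$ and $\oL_\mu$.

\begin{thm}[Bodish]\label{main}
For every word $w$ of weight $\lambda=(a,b)$ and for $i\in\{1,2\}$,
\begin{equation}\label{triple}
C_{wi}=C_w\ot\id_i-\sum_{\mu\in S_{\lambda,i}\setminus\{\varpi_i\}}\frac1{\kappa_{\lambda,\mu}}\,\oE_{\lambda,\mu}E_{\lambda,\mu},
\end{equation}
where
\begin{gather}
\kappa_{\lambda,(-1,1)}=-\frac{[a+1]}{[a]},\qquad
\kappa_{\lambda,(2,-1)}=-\frac{[2b+2]}{[2b]},\label{k1}\\
\kappa_{\lambda,(1,-1)}=\frac{[a+2b+3][2b+2]}{[a+2b+2][2b]},\qquad
\kappa_{\lambda,(-2,1)}=-\frac{[a+1][2a+2b+4]}{[a-1][2a+2b+2]},\label{k2}\\
\kappa_{\lambda,(-1,0)}=-\frac{[2a+2b+4][a+2b+3][a+1]}{[2a+2b+2][a+2b+2][a]},\label{k3}\\
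\kappa_{\lambda,(0,-1)}=\frac{[2a+2b+4][a+2b+3][2b+2]}{[2a+2b+2][a+2b+1][2b]},\label{k4}\\
\kappa_{\lambda,(0,0)}=\frac{[a+2][a+2b+4]}{[2][a][a+2b+2]}.\label{k5}
\end{gather}
\end{thm}

In \cite{BodClasp} the terms with $\mu\notin S_{\lambda,i}$ are displayed as well, and are declared to be zero. Proposition \ref{fields} transfers the theorem to any field in which $[2]\neq0$, provided the clasps on the right of \eqref{triple} exist and the $\kappa_{\lambda,\mu}$ are nonzero there.

Both values in \eqref{k1} can be read off from a highest weight vector with two terms. The four values \eqref{k2}--\eqref{k4} then follow from the reciprocity
\[
\kappa_{\lambda,\mu}\,d(\lambda+\mu)=\kappa_{\lambda+\mu,-\mu}\,d(\lambda),
\]
where $d$ is the signed quantum dimension. Only \eqref{k5} needs an induction. At no point do we expand a clasp by means of \eqref{triple}.

\subsection{Earlier work}

The category $\DD$ and its clasps are due to Kuperberg \cite{Kup}; we use the normalization of \cite{BodTilt}. Kim \cite{Kim} treated the weights $(a,0)$ and $(0,b)$. Triple clasp formulas and their description by local intersection forms come from Elias \cite{Elias}, whose type $A$ conjecture was proved by Martin and Spencer \cite{MS}. Section \ref{sec-clasps} is the semisimple case of this formalism and is not new.

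Evaluating a theta graph in two ways is a standard device of recoupling theory \cite{KL}. Elias discusses the relation between his conjecture and the Weyl dimension formula \cite[Section 3]{Elias}. Bodish and Wu, who treat $G_2$ by recursions, note that a theta graph is a local intersection form times a quantum dimension \cite[Section 1.3]{BW}. Our contribution is to use this fact to compute the coefficients, together with direct arguments for the three that it does not reach.

\subsection{Structure of the Paper}

Section 2: We list the background results and reduce Theorem \ref{main} to the computation of local intersection forms. Section 3: We compute these forms, pass to other ground fields, and comment on the clasp conjecture.

\section{Clasps}\label{sec-clasps}

\subsection{Representation theory background}

No result of \cite{BodClasp} is used below. The only theorem about webs that we quote is the one which gives clasps their meaning.

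\begin{thm}[{\cite{Kup} over $\mathbb C(q)$; \cite[Theorem 1.1 and Section 3]{BodTilt} in general}]\label{equiv}
Let $\ak$ be a field and let $q\in\ak^\times$ satisfy $[2]\ne0$. There is a fully faithful monoidal functor from $\ak\ot\DD$ to tilting modules for the divided power quantum group of $\mathfrak{sp}_4$ over $\ak$, sending $i$ to the Weyl module $V^\ak(\varpi_i)$. It is obtained by base change from a functor defined over $\cA$.
\end{thm}

We also use standard facts about $U_q(\mathfrak{sp}_4)$ over $\mathbb C(q)$ \cite[Chapters 4 and 5]{Jan}. The simple roots are $\alpha_1=(2,-1)$ and $\alpha_2=(-2,2)$, of squared lengths $2$ and $4$. The coproduct is
\[
\Delta\sE_j=\sE_j\ot1+\sK_j\ot\sE_j,\qquad \Delta\sF_j=\sF_j\ot\sK_j^{-1}+1\ot\sF_j .
\]
Finite dimensional type $1$ modules are semisimple, and the simple module $V(\lambda)$ has the Weyl character $\chi(\lambda)$. Brauer's rule gives $\chi(\lambda)\chi(\varpi_i)=\sum_\mu\chi(\lambda+\mu)$, summed over the weights of $V(\varpi_i)$. Since $\chi(-1,b)=\chi(a,-1)=0$ and $\chi(-2,b+1)=-\chi(0,b)$, we get the multiplicity free decomposition
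\begin{equation}\label{decomp}
V(\lambda)\ot V(\varpi_i)\cong\bigoplus_{\mu\in S_{\lambda,i}}V(\lambda+\mu).
\end{equation}
Lastly, the quantum Weyl dimension formula \cite[Section 3.3]{BK} reads
\begin{equation}\label{weyl}
\dim_qV(a,b)=\frac{[a+1][2b+2][a+2b+3][2a+2b+4]}{[2][3][4]}.
\end{equation}

\subsection{Basic properties of clasps}

If $\wt w=\wt w'$, a morphism $f\colon w\to w'$ satisfies $fv_w=\tc f\,v_{w'}$ for some scalar $\tc f$. The top summand has multiplicity one, so Schur's lemma gives the \emph{absorption} rule
\begin{equation}\label{absorb}
fC_w=\tc f\,C_w^{w'}=C_{w'}f .
\end{equation}
In particular, clasps compose to clasps, and a clasp absorbs any smaller clasp attached to it. The webs $I$ and $e$ factor through modules without the weight $2\varpi_1$, so \eqref{HI} gives
\begin{equation}\label{topH}
\tc I=\tc e=0,\qquad \tc H=1/[2].
\end{equation}

For $f\in\End(wi)$, let $\ptr(f)=(\id_w\ot\wcap_i)(f\ot\id_i)(\id_w\ot\wcup_i)$ be the result of closing the last strand. Closing all strands in this way gives a scalar $\tr(f)$. By isotopy, $\tr(fg)=\tr(gf)$.

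\begin{lemma}\label{trace}
If $\wt w=(a,b)$, then $\tr(C_w)=d(a,b):=(-1)^a\dim_qV(a,b)$.
\end{lemma}

\begin{proof}
The module $V(\varpi_i)$ is simple and self-dual, so its cup and cap are unique up to scalars. Hence closing a strand labelled $i$ is a fixed scalar $\varepsilon_i$ times the usual partial quantum trace. Comparing the two circle relations with \eqref{weyl} gives $\varepsilon_1=-1$ and $\varepsilon_2=1$. The quantum trace of $C_w$ is the quantum dimension of its image.
\end{proof}

\subsection{Intersection forms and triple clasp formulas}

\begin{defn}
For $\mu\in S_{\lambda,i}$, the \emph{local intersection form} $\kappa_{\lambda,\mu}$ is the scalar with
\begin{equation}\label{lif}
E_{\lambda,\mu}\oE_{\lambda,\mu}
=C_{uy}(\id_u\ot L_\mu)(C_{ux}\ot\id_i)(\id_u\ot\oL_\mu)C_{uy}
=\kappa_{\lambda,\mu}\,C_{uy}.
\end{equation}
\end{defn}

From now on $\kappa_{\lambda,\mu}$ has this meaning. It clearly does not depend on $w$. It does not depend on $u$ either, since by absorption $C_u^{u'}\ot\id_y$ intertwines the composites \eqref{lif} for $u$ and $u'$. Absorption also gives $\kappa_{\lambda,\varpi_i}=1$.

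Let $P_\mu\in\End(wi)$ be $C_w\ot\id_i$ followed by the projection onto $V(\lambda+\mu)$ in \eqref{decomp}.

\begin{lemma}\label{shape}
We have $\oE_{\lambda,\mu}E_{\lambda,\mu}=\kappa_{\lambda,\mu}P_\mu$. If $\kappa_{\lambda,\mu}\neq0$ for all $\mu\in S_{\lambda,i}$, then \eqref{triple} holds.
\end{lemma}

\begin{proof}
By Schur's lemma, $E_{\lambda,\mu}=E_{\lambda,\mu}P_\mu$ and $\oE_{\lambda,\mu}=P_\mu\oE_{\lambda,\mu}$. Identify the images of $P_\mu$ and $C_{uy}$ with $V(\lambda+\mu)$. The two maps then become scalars, whose product in either order is $\kappa_{\lambda,\mu}$. The second claim follows because $\sum_\mu P_\mu=C_w\ot\id_i$ and $P_{\varpi_i}=C_{wi}$.
\end{proof}

\section{Clasp coefficients}

\subsection{The weights $\varpi_i-\alpha_i$}

\begin{prop}\label{rankone}
The formulas \eqref{k1} hold.
\end{prop}

\begin{proof}
Let $\mu=\varpi_i-\alpha_i$, so that $x_\mu=i$. Write $L=L_\mu$ and $\sF=\sF_i$. Put $(p,n)=(q,a)$ if $i=1$, and $(p,n)=(q^2,b)$ if $i=2$. We must show that $\kappa_{\lambda,\mu}=-[n+1]_p/[n]_p$ for $n\geq1$.

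First let $\lambda=\varpi_i$, where the claim is $\tc{L\oL}=-[2]_p$. For $i=1$ this is the bigon relation. For $i=2$, the web $L\oL$ consists of two blue arcs joined by two green edges, so it is $H^2$ rotated by a quarter turn. Squaring \eqref{HI}, with $e^2=\delta e$, $eI=Ie=0$ and $I^2=-[2]I$, gives
\[
[2]^2H^2=\id_{11}+(\delta-2)e+(2-[2]^2)[2]I .
\]
A quarter turn exchanges $\id_{11}$ with $e$, and $I$ with $H$. So \eqref{topH} gives $[2]^2\tc{L\oL}=\delta-[2]^2$. As $\delta=-[2]^2(q^2-1+q^{-2})$, we obtain $\tc{L\oL}=-(q^2+q^{-2})$.

Now let $w=ui$ have weight $\lambda$. Let $v_+$ be the highest weight vector of $V(\varpi_i)$, and put $v_-=\sF v_+$ and $U=\oL L$. The vector
\[
z=[n]_p\,v_w\ot v_--p^n\,\sF v_w\ot v_+
\]
is killed by $\sE_1$ and $\sE_2$, so it generates the summand $V(\lambda+\mu)$ of $V(\lambda)\ot V(\varpi_i)$. Its image under $\id_u\ot L$ lies in the top weight space of $V(uy_\mu)$, on which the clasp acts as the identity. Lemma \ref{shape} therefore gives
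\begin{equation}\label{eigen}
\kappa_{\lambda,\mu}\,z=(C_w\ot\id_i)(\id_u\ot U)\,z .
\end{equation}
For $u=\emptyset$ this says that $Uz_0=-[2]_pz_0$, where $z_0=v_+\ot v_--p\,v_-\ot v_+$. Also, $L$ kills $v_+\ot v_+$ for weight reasons, so $U$ kills $\sF(v_+\ot v_+)=v_+\ot v_-+p^{-1}v_-\ot v_+$. These two equations give
\[
U(v_-\ot v_+)=z_0,\qquad U(v_+\ot v_-)=-p^{-1}z_0 .
\]
Since $\sF v_w=p^{-1}\sF v_u\ot v_++v_u\ot v_-$, it follows that
\[
(\id_u\ot U)z=-(p^{-1}[n]_p+p^n)\,v_u\ot z_0=-[n+1]_p\,v_u\ot z_0 .
\]
Comparing the components of \eqref{eigen} in $V(w)\ot v_-$ yields $\kappa_{\lambda,\mu}[n]_p=-[n+1]_p$.
\end{proof}

\subsection{Opposite weights}

\begin{prop}[Reciprocity]\label{recip}
If $\mu\in S_{\lambda,i}$, then $-\mu\in S_{\lambda+\mu,i}$ and
\[
\kappa_{\lambda+\mu,-\mu}\,d(\lambda)=\kappa_{\lambda,\mu}\,d(\lambda+\mu).
\]
\end{prop}

\begin{proof}
Write $x=x_\mu$ and $y=y_\mu$. The table shows that $x_{-\mu}=y$ and $y_{-\mu}=x$, which gives the first claim. It also shows that bending the last input of $L_\mu$ upwards produces $\oL_{-\mu}$:
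\[
(L_\mu\ot\id_i)(\id_x\ot\wcup_i)=\oL_{-\mu},\qquad
(\id_x\ot\wcap_i)(\oL_\mu\ot\id_i)=L_{-\mu}.
\]
Indeed, in each equation the two sides are the same planar graph. It is a single strand, a single vertex, or, for $\mu=\pm(2,-1)$, a blue arc with two green legs on one side.

Use the word $ux$ for $\lambda$ and the word $uy$ for $\lambda+\mu$. The bent strand meets no clasp, so
\[
(E_{\lambda,\mu}\ot\id_i)(\id_{ux}\ot\wcup_i)=\oE_{\lambda+\mu,-\mu},\qquad
(\id_{ux}\ot\wcap_i)(\oE_{\lambda,\mu}\ot\id_i)=E_{\lambda+\mu,-\mu}.
\]
Composing these gives $\kappa_{\lambda+\mu,-\mu}C_{ux}=\ptr(\oE_{\lambda,\mu}E_{\lambda,\mu})$. Now take traces and use Lemma \ref{trace}:
\[
\kappa_{\lambda+\mu,-\mu}\,d(\lambda)=\tr(\oE_{\lambda,\mu}E_{\lambda,\mu})=\tr(E_{\lambda,\mu}\oE_{\lambda,\mu})=\kappa_{\lambda,\mu}\,d(\lambda+\mu).\qedhere
\]
\end{proof}

\begin{cor}\label{four}
The formulas \eqref{k2}, \eqref{k3} and \eqref{k4} hold.
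\end{cor}

\begin{proof}
Apply reciprocity to the two values \eqref{k1} and to $\kappa_{\lambda,\varpi_i}=1$. This gives
\begin{align*}
\kappa_{(a,b),(1,-1)}&=-\frac{[a+2]}{[a+1]}\,\frac{d(a,b)}{d(a+1,b-1)},&
\kappa_{(a,b),(-1,0)}&=\frac{d(a,b)}{d(a-1,b)},\\
\kappa_{(a,b),(-2,1)}&=-\frac{[2b+4]}{[2b+2]}\,\frac{d(a,b)}{d(a-2,b+1)},&
\kappa_{(a,b),(0,-1)}&=\frac{d(a,b)}{d(a,b-1)}.
\end{align*}
Substitute \eqref{weyl} and cancel equal factors.
\end{proof}

\subsection{The zero weight}

\begin{prop}\label{zero}
The formula \eqref{k5} holds.
\end{prop}

\begin{proof}
Fix $b$ and use induction on $a\geq1$. Let $w_a$ be the word made of $b$ twos followed by $a$ ones, and let $C_a$ be its clasp. Put $k_a=[2]\kappa_{(a,b),(0,0)}$ and $r_a=\kappa_{(a,b),(-1,0)}$. By \eqref{lif} and absorption, $\ptr(C_a)=r_aC_{a-1}$. For $X\in\End(11)$, define an endomorphism of $w_a$ by
\[
T(X)=(\id\ot\wcap_1\ot\id_1)(C_a\ot X)(\id\ot\wcup_1\ot\id_1)=\
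\web[.36]{\drawloop\draw[B](3,-2.8)--(3,2.8);\drawclasp\draw[K,fill=white](1.2,-.7) rectangle (3.4,.7);\node at (2.3,0){$X$};}\ .
\]
We will apply $\tc{T(-)}$ to the relation \eqref{HI}. Straightening strands gives
\[
T(\id_{11})=\ptr(C_a)\ot\id_1,\qquad T(e)=C_a,\qquad T(I)=(\id\ot Y_{12}^1)(C_a\ot\id_2)(\id\ot Y_1^{12}),
\]
and hence
\begin{equation}\label{three}
\tc{T(\id_{11})}=r_a,\qquad \tc{T(e)}=1,\qquad \tc{T(I)}=k_a/[2].
\end{equation}

For the remaining term, cut the green edge of $H$. This gives $T(H)=(\phi\ot\id_1)(\id\ot Y_1^{21})$, where
\[
\phi=(\id\ot\wcap_1)(C_a\ot\id_1)(\id\ot Y_2^{11})=\
\web[.36]{\draw[G](.8,-2)--(.8,-2.8);\drawloop\drawclasp}
\ \colon\ w_{a-1}2\to w_{a-1}.
\]
By absorption $\phi=C_{a-1}\phi\,(C_{a-1}\ot\id_2)$, so $\phi$ is a map $V(a-1,b)\ot V(\varpi_2)\to V(a-1,b)$. If $a=1$, it vanishes by \eqref{decomp}.

Let $a\ge2$ and $E=E_{(a-1,b),(0,0)}$. By induction $k_{a-1}\ne0$, so $E\neq0$, and \eqref{decomp} gives $\phi=cE$ for some scalar $c$. The isotopy $(\id_1\ot Y_2^{11})Y_1^{12}=(H\ot\id_1)(\id_1\ot\wcup_1)$, together with \eqref{absorb} and \eqref{topH}, shows that
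\[
c\,\frac{k_{a-1}}{[2]}\,C_{a-1}=\phi\,\oE=\ptr\bigl(C_a(\id\ot H)\bigr)\,C_{a-1}=\frac{r_a}{[2]}\,C_{a-1}.
\]
So $c=r_a/k_{a-1}$. Now substitute $\phi=cE$ into $C_aT(H)C_a$. The two clasps of $E$ are absorbed, and what remains is $c\,C_a(\id\ot H)C_a$. Therefore
\begin{equation}\label{fourth}
[2]\tc{T(H)}=r_a/k_{a-1}.
\end{equation}
This also holds for $a=1$ if we read $1/k_0$ as $0$. Inserting \eqref{three} and \eqref{fourth} into \eqref{HI} gives
\begin{equation}\label{rec}
k_a=1-r_a\,(1-1/k_{a-1}).
\end{equation}

Put $m=a+2b+2$. By Corollary \ref{four} and the induction hypothesis,
\[
r_a=-\frac{[a+1][m+1][a+m+2]}{[a][m][a+m]},\qquad \frac1{k_{a-1}}=\frac{[a-1][m-1]}{[a+1][m+1]},
\]
and the second equation is also correct for $a=1$. Expanding in powers of $q$ shows that
\[
[s+1][t+1]-[s-1][t-1]=[2][s+t].
\]
Using this with $(s,t)=(a,m)$ and then with $(s,t)=(a+1,m+1)$ turns \eqref{rec} into
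\[
k_a=1+\frac{[2][a+m+2]}{[a][m]}=\frac{[a+2][m+2]}{[a][m]}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{rankone}, Corollary \ref{four} and Proposition \ref{zero}, the local intersection forms have the values \eqref{k1}--\eqref{k5}. These are nonzero, so Lemma \ref{shape} applies.
\end{proof}

\subsection{Other ground fields}\label{sec-fields}

Let $\ak$ be as in Theorem \ref{equiv}, and let $R\subset\mathbb C(q)$ be the localization of $\cA$ at the kernel of $\cA\to\ak$. We write module maps as matrices, using weight bases of the $\cA$-forms of the $V(w)$. We say that the $\lambda$-clasp \emph{exists over $\ak$} if the Weyl module $V^\ak(\lambda)$ is a direct summand of $V^\ak(w)$ when $\wt w=\lambda$. The choice of $w$ does not matter, because tilting modules with equal characters are isomorphic. The next statement corresponds to the results on base change in \cite[Section 2]{BodClasp}.

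\begin{prop}\label{fields}
\begin{enumerate}
\item If the $\lambda$-clasp exists over $\ak$, then each $C_w^{w'}$ of weight $\lambda$ has entries in $R$ and specializes to the corresponding clasp over $\ak$.
\item Suppose that the clasps of weights $\lambda$ and $\lambda+\mu$ exist over $\ak$, for all $\mu\in S_{\lambda,i}\setminus\{\varpi_i\}$. Then these $\kappa_{\lambda,\mu}$ lie in $R$. If they are nonzero in $\ak$, then the $(\lambda+\varpi_i)$-clasp exists over $\ak$, and \eqref{triple} holds in $\ak\ot\DD$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Consider the following conditions on a matrix $X\colon V(w)\to V(w')$. It commutes with the $\cA$-form of the quantum group, it sends $v_w$ to $v_{w'}$, and $Xg=\tc gX$ for every web $g\colon w\to w$. These are linear equations over $\cA$, and $C_w^{w'}$ solves them by \eqref{absorb}.

Over $\ak$, let $P$ be a projection of $V^\ak(w)$ onto the summand $V^\ak(\lambda)$, which is generated by $v_w$. By Theorem \ref{equiv}, $P$ is a combination of webs, and $\tc P=1$. So every solution over $\ak$, of the system or of its homogeneous version, satisfies $X=XP$ and is determined by $Xv_w$. The system therefore has full column rank over $\ak$, and one of its maximal minors is a unit in $R$. By Cramer's rule, $C_w^{w'}$ has entries in $R$. Its specialization is a solution over $\ak$, so it kills $\ker P$ and sends $v_w$ to $v_{w'}$, as required.

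(2) By (1) and \eqref{lif}, $\kappa_{\lambda,\mu}\in R$. If these elements are units, then the right side of \eqref{triple} has entries in $R$, and so does $C_{wi}$. Specializing an idempotent over a local ring preserves its rank on each weight space. So the image of the specialization of $C_{wi}$ has character $\chi(\lambda+\varpi_i)$. As a summand of a tilting module it has a Weyl filtration, so it is $V^\ak(\lambda+\varpi_i)$. The identity \eqref{triple} specializes as an identity of matrices, and it holds in $\ak\ot\DD$ by Theorem \ref{equiv}.
\end{proof}

\subsection{Relation to Elias's clasp conjecture}

Let $\mu$ lie in the Weyl group orbit of a fundamental weight. The clasp conjecture \cite{Elias,BodClasp} predicts that $\kappa_{\lambda,\mu}$ is, up to sign,
\[
\Pi_{\lambda,\mu}=\prod_{\alpha>0,\ (\mu,\alpha)<0}\frac{[(\lambda+\rho,\alpha)]}{[(\lambda+\mu+\rho,\alpha)]}.
\]
Here $\rho$ is the sum of the fundamental weights, and $(-,-)$ is the invariant form for which short roots have squared length $2$. By Weyl's formula, $\Pi_{\lambda+\mu,-\mu}/\Pi_{\lambda,\mu}=\dim_qV(\lambda+\mu)/\dim_qV(\lambda)$. So Proposition \ref{recip} makes the conjecture for $\mu$ equivalent to the conjecture for $-\mu$. In type $C_2$, every nonzero weight of $V(\varpi_i)$ is $\pm\varpi_i$ or $\pm(\varpi_i-\alpha_i)$. This is why a rank one calculation settles the conjecture in this type.

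\end{document}
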